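\documentclass[11pt,reqno]{amsart}
\usepackage{enumerate,fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A sharp Wolff--Denjoy theorem]{A sharp Wolff--Denjoy theorem for pseudoconvex domains with continuous boundary in $\mathbb C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Wolff--Denjoy theorem for every bounded pseudoconvex domain with the $f$-property whose boundary has modulus of continuity $\omega$, provided that $\int_1^\infty\omega(1/\alpha)f(\alpha)^{-1}d\alpha<\infty$. For $f(t)/\sqrt t$ nonincreasing, this condition is optimal for every $\omega$ and in every dimension $n\ge2$. We also determine the $C^2$-smooth bounded convex domains in $\C^2$ on which the theorem holds. As a consequence, we disprove the conjecture of Bracci and \"Okten that the theorem is equivalent to visibility for convex domains.
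\end{abstract}
\maketitle

\section{Introduction}

The iteration theory of holomorphic maps without fixed points goes back to the following result on the unit disk $\Delta$.

\begin{theorem1}[Wolff--Denjoy \cite{Wolff,Denjoy}, 1926]
The iterates of a fixed point free holomorphic map $\Delta\to\Delta$ converge locally uniformly to a point of $\di\Delta$.
\end{theorem1}

A bounded domain $\Om\subset\C^n$ has the \emph{Wolff--Denjoy property} if, for every holomorphic $\phi:\Om\to\Om$ whose iterates $\phi^j$ are compactly divergent, these iterates converge locally uniformly to a point of $\di\Om$. The property is known for
\begin{itemize}
\item the ball \cite{He}, strongly convex domains \cite{A1} and strictly convex domains \cite{Bu,AR};
\item strongly pseudoconvex domains \cite{A3,Hu};
\item taut Goldilocks domains, among them the pseudoconvex domains of finite type \cite{BZ};
\item taut visibility domains \cite{BM}, for which criteria are given in \cite{BM,BNT,CMS}.
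\end{itemize}
It can fail for a smooth convex domain without analytic disks in its boundary \cite{BO1}. For general pseudoconvex domains of infinite type, Khanh and Thu \cite{KT} proved it under three assumptions: the boundary is $C^2$, the Kobayashi distance is complete, and the $f$-property holds with
\begin{equation}\label{KT}
\int_1^\infty\frac{\ln\alpha}{\alpha f(\alpha)}\,d\alpha<\infty .
\end{equation}
The theorem of Bharali and Zimmer \cite{BZ}, combined with Khanh's estimate of the Kobayashi metric \cite{Kh}, removes completeness, but it leads to the same condition \eqref{KT}.

Our purpose is to find the exact condition on $f$, for every degree of boundary regularity down to mere continuity. The terms are defined below.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be a bounded pseudoconvex domain with boundary of class $C^{0,\omega}$. If $\Om$ has the $f$-property and
\begin{equation}\label{cond}
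\int_1^\infty\frac{\omega(1/\alpha)}{f(\alpha)}\,d\alpha<\infty,
\end{equation}
then $\Om$ has the Wolff--Denjoy property. In particular, for a Lipschitz boundary it suffices that $\int_1^\infty\frac{d\alpha}{\alpha f(\alpha)}<\infty$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $n\ge2$, and let $f$ be nondecreasing with $f(t)/\sqrt t$ nonincreasing.
\begin{enumerate}
\item[(a)] If $\omega$ is a modulus of continuity for which \eqref{cond} fails, then some bounded pseudoconvex domain in $\C^n$ with $C^{0,\omega}$ boundary has the $f$-property but not the Wolff--Denjoy property.
\item[(b)] If $\int_1^\infty\frac{d\alpha}{\alpha f(\alpha)}=\infty$, there is such a domain which is convex (hence Kobayashi complete) with $C^2$ boundary. The boundary can be taken $C^\infty$ if $f(t)=O(t^\ep)$ for every $\ep>0$.
\end{enumerate}
\end{theorem}

A \emph{modulus of continuity} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. The boundary is of class $C^{0,\omega}$ if near each of its points, in suitable unitary coordinates,
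\begin{equation}\label{graph}
\Om=\{\Re z_n>h(z_1,\dots,z_{n-1},\Im z_n)\},\qquad |h(x)-h(x')|\le C\omega(|x-x'|).
\end{equation}
Every bounded domain with continuous boundary admits such an $\omega$. We write $\delta(z)$ for the euclidean distance to $\di\Om$, and $\LL\psi(X)=\sum\psi_{z_j\bar z_k}X_j\bar X_k$ for the Levi form.

\begin{definition}[see \cite{Kh,KT}]
Let $f:[1,\infty)\to(0,\infty)$ be nondecreasing. The domain $\Om$ has the \emph{$f$-property} if there are constants $c_1,c_2,\eta_0>0$ and $C^2$ plurisubharmonic functions $\psi_\eta:\Om\to[-1,1]$, $0<\eta\le\eta_0$, such that
$$\LL\psi_\eta(X)\ge c_1f(1/\eta)^2|X|^2\quad\text{and}\quad|D\psi_\eta|\le c_2/\eta\qquad\text{on }\{z\in\Om:\delta(z)<\eta\}.$$
\end{definition}

The gradient bound is not used in Theorem~\ref{main}, but the examples of Theorem~\ref{sharp} satisfy it. Condition \eqref{KT} admits $f=\ln^s$ only for $s>2$. The two theorems give the true thresholds.

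\begin{corollary}
Consider bounded pseudoconvex domains in $\C^n$, $n\ge2$.
\begin{enumerate}
\item[(a)] A Lipschitz boundary and the $f$-property with $f(t)=(2+\ln t)^s$, $s>0$, imply the Wolff--Denjoy property if and only if $s>1$. The threshold is the same for $C^\infty$ convex domains.
\item[(b)] A H\"older boundary of exponent $\gamma\in(0,1]$ and the $t^\ep$-property, $0<\ep\le\frac12$, imply the Wolff--Denjoy property if and only if $\gamma+\ep>1$.
\end{enumerate}
\end{corollary}

The new ingredient in Theorem~\ref{main} is a lower bound for the Kobayashi metric with no loss in $f$ (Theorem~\ref{metric}). In the Lipschitz case it shows that $\Om$ is a Goldilocks domain. For rougher boundaries we replace $\delta$ by the distance to the boundary along a transversal complex line. The passage from estimates to dynamics follows Karlsson \cite{Ka1,Ka2} and \cite{BZ,BM}.

For a smooth convex domain, the uniform condition \eqref{cond} can be replaced by a condition along each normal line. Let $\nu_\xi$ be the inner unit normal at $\xi\in\di\Om$, and put
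$$w_\xi(z)=\langle z-\xi,\nu_\xi\rangle,\qquad F_\xi=\overline\Om\cap\{w_\xi=0\},$$
where $\langle\cdot,\cdot\rangle$ is the Hermitian product. For small $t>0$ let $\beta_\xi(t)$ be the supremum of the radii of the complex affine disks contained in $\Om\cap\{w_\xi=t\}$.

\begin{theorem}\label{convex}
Let $\Om\subset\C^n$, $n\ge2$, be a bounded convex domain with $C^2$ boundary. Suppose that for each $\xi\in\di\Om$
\begin{equation}\label{normal}
F_\xi=\{\xi\}\qquad\text{or}\qquad\int_0\frac{\beta_\xi(t)}t\,dt<\infty .
\end{equation}
Then $\Om$ has the Wolff--Denjoy property. If $n=2$, this condition is also necessary.
\end{theorem}

We make no claim of necessity for $n\ge3$. A bounded convex domain is \emph{visible} if Kobayashi geodesics whose endpoints tend to two distinct boundary points always meet a fixed compact set. On such a domain the Wolff--Denjoy property holds \cite{BM}. Bracci and \"Okten \cite{BO1,BO2} conjectured the converse. (They consider maps without fixed points, which on a bounded convex domain are exactly those with compactly divergent iterates \cite[Theorem 2.4.20]{A2}.) Theorem~\ref{convex} shows that the conjecture is false.

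\begin{corollary}\label{BO}
There is a bounded convex domain in $\C^2$ with $C^\infty$ boundary which has the Wolff--Denjoy property and is not visible.
\end{corollary}

The symbols $\lesssim$, $\gtrsim$ and $\approx$ suppress positive constants. We write $\HH=\{\Re w>0\}$, and $\nabla^2$ is the Laplacian.

\section{The Kobayashi metric and distance}

Let $\Om$ be a bounded domain and fix $z_0\in\Om$. The Kobayashi metric is
$$K(z,X)=\inf\{\alpha>0:\ \Phi(0)=z\text{ and }\alpha\Phi'(0)=X\text{ for some holomorphic }\Phi:\Delta\to\Om\},$$
and the Kobayashi distance $k(p,q)$ is the infimum of the $K$-lengths of piecewise $C^1$ curves from $p$ to $q$. Holomorphic maps increase neither of them. Put
$$m(z)=\sup\{|\Phi'(0)|:\ \Phi:\Delta\to\Om\text{ holomorphic},\ \Phi(0)=z\}.$$
Then $m$ is bounded and $|X|\le m(z)K(z,X)$.

Up to Corollary~\ref{mu}, assume that $\Om$ is pseudoconvex with $C^{0,\omega}$ boundary. We may take $\omega$ constant on $[1,\infty)$. Fix $\xi\in\di\Om$ and coordinates as in \eqref{graph}, and let $\nu=(0,\dots,0,1)$. For a small $r\in(0,1)$ put $U=\Om\cap B(\xi,r)$ and
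$$d(z)=\sup\{s\in(0,r]:\ z+s\Delta\nu\subset\Om\},\qquad z\in U.$$
Near $\xi$, the height $\Re z_n-h$ of a point $z\in\Om$ is $\lesssim\omega(\delta(z))$, because it vanishes at a nearest boundary point. Translation by $t\nu$ increases the height by $t$. Hence, for $z\in U$ and $0\le t\le r$,
\begin{equation}\label{geo}
\delta(z)\le d(z)\lesssim\omega(\delta(z)),\qquad z+t\nu+d(z)\Delta\nu\subset\Om,\qquad t\lesssim\omega(\delta(z+t\nu)).
\end{equation}

Such domains are hyperconvex. This was proved by Chen \cite{Ch} for H\"older boundaries and by Wang and Yang \cite{WY} in general; see also \cite{Ha}. We need a local barrier with matching upper and lower bounds, and we construct it directly.

\begin{lemma}\label{barrier}
There is a plurisubharmonic function $\varrho$ on $U$ with $-d^{1/3}\le\varrho\le-\frac12d^{1/3}$.
\end{lemma}

\begin{proof}
Let $c=r^{1/3}/2$ and let $S$ be the open triangle $\{|\arg\sigma|<\pi/3,\ 0<\Re\sigma<c\}$. On $\overline S$ we have $|\sigma|\le2\Re\sigma\le r^{1/3}$. For $z\in U$ put
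$$A_z=\{\Re\sigma\ge c\}\cup\{\sigma\in\overline S:\ z-\sigma^3\nu\notin\Om\},\qquad\varrho(z)=-\min_{\sigma\in A_z}\Re\sigma .$$
Every $\sigma\in A_z$ satisfies $\Re\sigma\ge\frac12d(z)^{1/3}$. If $d(z)<r$, then $z-\tau\nu\notin\Om$ for some $\tau$ with $|\tau|=d(z)$, and the principal cube root of $\tau$ lies in $A_z$. If $d(z)=r$, we use $c\in A_z$. This proves both bounds.

Let $V\Subset U$ be a ball, and consider the open set $G=\{(z,\sigma)\in V\times\C:\sigma\notin A_z\}$. On the two sides of $S$ through $0$ we have $-\sigma^3\in[0,r]$. By \eqref{geo}, on these sides $z-\sigma^3\nu\in\Om$ and $-\ln\delta(z-\sigma^3\nu)<M$ for all $z\in\overline V$, with some constant $M$. The function on $G$ equal to
$$\max\{M,-\ln\delta(z-\sigma^3\nu)\}\ \text{ for }\sigma\in S,\qquad M\ \text{ for }\sigma\notin S,$$
is therefore plurisubharmonic. It tends to $+\infty$ at every point of $\di G$ in the convex set $V\times\{\Re\sigma<c\}$. Adding a plurisubharmonic exhaustion of that convex set, we see that $G$ is pseudoconvex.

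For $N>0$, the number $R_N(z)=\operatorname{dist}(-N,A_z)$ is the distance from $(z,-N)$ to $\di G$ in the $\sigma$-direction. So $-\ln R_N$ is plurisubharmonic on $V$. Since
$$N-\varrho\le R_N\le\big((N-\varrho)^2+1\big)^{1/2},$$
the functions $-N\ln(R_N/N)$ converge uniformly to $\varrho$ as $N\to\infty$.
\end{proof}

Put $b(s)=1/f(1/s)$ for $0<s\le1$ and $b(s)=b(1)$ for $s>1$, and let
$$b_*(s)=\sup_{j\ge0}4^{-j}b(2^js).$$
Both functions are bounded and nondecreasing, and $b_*=b$ if $f(t)/t^2$ is nonincreasing.

\begin{theorem}\label{metric}
If $\Om$ has the $f$-property, then $m(z)\lesssim b_*(d(z))$ for $z\in\Om\cap B(\xi,r/2)$. In particular, if $\di\Om$ is Lipschitz and $f(t)/t^2$ is nonincreasing, then near $\di\Om$
$$K(z,X)\gtrsim f(1/\delta(z))\,|X|.$$
\end{theorem}

The estimate of \cite{Kh} requires a $C^2$ boundary and has $\big(\int_t^\infty\frac{d\alpha}{\alpha f(\alpha)}\big)^{-1}$ in place of $f(t)$. This is where the logarithm in \eqref{KT} comes from.

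\begin{proof}
Let $\Phi:\Delta\to\Om$ be holomorphic with $\Phi(0)=z$, and write $d=d(z)$. By the Schwarz lemma, after rescaling the variable by a fixed factor we may assume that $\Phi$ maps $2\Delta$ into $U$. Fix a smooth $\chi\ge0$ with compact support in $2\Delta$ and equal to $1$ on $\Delta$. For $\eta\le\eta_0$, integration by parts gives
\begin{equation}\label{energy}
\int_{\Delta\cap\{\delta\circ\Phi<\eta\}}|\Phi'|^2\lesssim b(\eta)^2\int\chi\,\nabla^2(\psi_\eta\circ\Phi)\lesssim b(\eta)^2 .
\end{equation}
For $\eta>\eta_0$ the left side is also $\lesssim b(\eta)^2$, by the Cauchy estimates.

By Lemma~\ref{barrier} and the submean value inequality,
$$\int_\Delta(\delta\circ\Phi)^{1/3}\le-2\int_\Delta\varrho\circ\Phi\le2\pi d^{1/3}.$$
Divide $\Delta$ into the sets $A_0=\{\delta\circ\Phi<d\}$ and $A_j=\{2^{j-1}d\le\delta\circ\Phi<2^jd\}$, $j\ge1$. The last inequality shows that $A_j$ has area $|A_j|\lesssim2^{-j/3}$. The function $|\Phi'|^{1/8}$ is subharmonic, so H\"older's inequality and \eqref{energy} yield
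$$|\Phi'(0)|^{1/8}\lesssim\sum_{j\ge0}|A_j|^{15/16}\,b(2^jd)^{1/8}\lesssim b_*(d)^{1/8}\sum_{j\ge0}2^{-5j/16}\,2^{j/4}\lesssim b_*(d)^{1/8}.$$
For a Lipschitz boundary $d\approx\delta$ by \eqref{geo}, and the second assertion follows.
\end{proof}

\begin{lemma}\label{upper}
Let $W(s)=\int_s^\infty\omega(t)t^{-2}dt$. Then $k(z_0,z)\lesssim W(d(z))$ for $z\in U$.
\end{lemma}

\begin{proof}
By \eqref{geo} and Fubini's theorem,
$$k(z,z+r\nu)\le\int_0^r\frac{dt}{\max\{d(z),\delta(z+t\nu)\}}=\int_{d(z)}^\infty\big|\{t\in[0,r]:\delta(z+t\nu)<s\}\big|\,\frac{ds}{s^2}\lesssim W(d(z)).$$
The points $z+r\nu$ lie in a compact subset of $\Om$, again by \eqref{geo}, and $W(d(z))\ge W(1)>0$.
\end{proof}

We call $\mu:[0,\infty)\to[0,\infty)$ a \emph{gauge} if it is nonincreasing and integrable.

\begin{corollary}\label{mu}
Under the hypotheses of Theorem~\ref{main}, $m(z)\to0$ as $z\to\di\Om$, and there is a gauge $\mu$ such that
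\begin{equation}\label{gauge}
m(z)\le\mu(k(z_0,z))
\end{equation}
for all $z\in\Om$.
\end{corollary}

\begin{proof}
Since $\omega(1/\alpha)\gtrsim1/\alpha$, condition \eqref{cond} forces $f\to\infty$. Hence $b_*(0+)=0$, and $m\to0$ at the boundary by Theorem~\ref{metric} and \eqref{geo}.

Condition \eqref{cond} says that $I=\int_0^\infty b(s)\omega(s)s^{-2}ds$ is finite. As $\omega$ is nondecreasing,
$$\int_0^\infty b_*(s)\omega(s)\frac{ds}{s^2}\le\sum_{j\ge0}4^{-j}\int_0^\infty b(2^js)\omega(s)\frac{ds}{s^2}\le\sum_{j\ge0}2^{-j}I<\infty.$$
The function $W$ is a decreasing bijection of $(0,\infty)$. The substitution $t=CW(s)$ shows that $\mu_\xi(t)=Cb_*(W^{-1}(t/C))$, with $\mu_\xi(0)=Cb(1)$, is a gauge. For $C$ large it satisfies \eqref{gauge} on $\Om\cap B(\xi,r/2)$, by Theorem~\ref{metric} and Lemma~\ref{upper}. Finitely many such balls cover $\di\Om$. We add their gauges, together with a multiple of the indicator function of an interval for the remaining compact set.
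\end{proof}

A piecewise $C^1$ curve from $p$ to $q$ is \emph{short} if its $K$-length is at most $k(p,q)+1$. Subarcs of short curves are short. The next lemma holds in any bounded domain. Its proof is the argument of \cite[Lemma 36]{Ka2} and \cite[Theorem 1.4]{BZ}.

\begin{lemma}\label{short}
Given a gauge $\mu$ and $\ep>0$, there is $\ep'>0$ with the following property. If $|p-q|\ge\ep$ and \eqref{gauge} holds along a short curve $\gamma$ from $p$ to $q$, then $m>\ep'$ at some point of $\gamma$.
\end{lemma}

\begin{proof}
Let $x$ minimize $k(z_0,\cdot)$ on $\gamma$. If the arc from $x$ to $y\in\gamma$ has $K$-length $t$, then $t\le k(x,y)+1\le2k(z_0,y)+1$. So if $m\le\ep'$ on $\gamma$, then
$$|p-q|\le2\int_0^\infty\min\big\{\ep',\mu\big(\tfrac12(t-1)_+\big)\big\}\,dt .$$
By dominated convergence, the right side is less than $\ep$ for small $\ep'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

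Let $\phi$ be a holomorphic self-map of a bounded domain $\Om$ with compactly divergent iterates, and put $p_j=\phi^j(z_0)$. Suppose first that $k(z_0,p_j)\to\infty$. As in \cite{Ka1}, choose $n_i\to\infty$ such that $k(z_0,p_j)\le k(z_0,p_{n_i})$ for $j\le n_i$, and such that $q_i=p_{n_i}$ converges to a point $\xi\in\di\Om$. Then
\begin{equation}\label{record}
k(p_j,q_i)\le k(z_0,p_{n_i-j})\le k(z_0,q_i)\qquad(j\le n_i).
\end{equation}

\begin{proposition}\label{escape}
In this situation, suppose that \eqref{gauge} holds, with one gauge $\mu$, along all short curves from $p_j$ to $q_i$ with $j\le n_i$. Then $p_j\to\xi$.
\end{proposition}

\begin{proof}
Let $|p_j-\xi|>\ep$, and take $i$ with $n_i\ge j$ and $|p_j-q_i|\ge\ep$. By Lemma~\ref{short}, a short curve from $p_j$ to $q_i$ contains a point $x$ with $\mu(k(z_0,x))>\ep'$. Thus $k(z_0,x)\le C_\ep$, and \eqref{record} gives
$$k(z_0,p_j)+k(z_0,q_i)\le k(p_j,x)+k(x,q_i)+2C_\ep\le k(z_0,q_i)+1+2C_\ep .$$
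This is possible for only finitely many $j$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
By Corollary~\ref{mu}, $|D\phi^j(z)X|\le m(\phi^j(z))K(z,X)\to0$. So every limit of a subsequence of $\{\phi^j\}$ is a constant in $\di\Om$. By Montel's theorem it suffices to show that $\{p_j\}$ converges.

\smallskip\noindent
{\bf Case 1:} $k(z_0,p_j)\to\infty$. Apply Corollary~\ref{mu} and Proposition~\ref{escape}.

\smallskip\noindent
{\bf Case 2:} $k(z_0,p_j)$ is bounded along a subsequence. We adapt an argument from \cite{BZ}. Let $\xi\in\di\Om$ be a limit point of this subsequence, and put
$$G(x)=\lim_{s\to0}\ \inf\{k(p_j,x):|p_j-\xi|<s\}.$$
The function $G$ is finite and $1$-Lipschitz for $k$, hence continuous. If $p_{j_i}\to\xi$, then also $p_{j_i+1}=\phi^{j_i}(p_1)\to\xi$, because limit maps are constant. It follows that $G\circ\phi\le G$.

Suppose that $\{p_j\}$ has a limit point $\xi'\ne\xi$, and let $\ep=|\xi-\xi'|/2$. By Corollary~\ref{mu} and Lemma~\ref{short}, there is a compact set $L\subset\Om$ which meets every short curve whose endpoints satisfy $|p-q|\ge\ep$. For such $p,q$ we therefore have
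$$k(p,q)=\min_{x\in L}\big[k(p,x)+k(x,q)\big].$$
Let $x_0$ minimize $G$ on $L$. The orbit of $x_0$ accumulates at $\xi'$, so it contains a point $y\notin L$ with $|y-\xi|>\ep$. Choose $p_{j_i}\to\xi$ with $k(p_{j_i},y)\to G(y)$. For large $i$ there is $x_i\in L$ with $k(p_{j_i},y)=k(p_{j_i},x_i)+k(x_i,y)$, and we may assume that $x_i\to x_*\in L$. Then
$$G(y)\ge G(x_*)+k(x_*,y)>G(x_0)\ge G(y),$$
which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

As in \cite{BO1}, our maps have the form $\Gamma\circ g\circ w$, where $w$ is a linear function, $g$ is a map in one variable, and $\Gamma$ parametrizes a holomorphic graph over the $w$-plane. The task is to fit a nonconvergent graph into a domain with prescribed $f$ and $\omega$. We begin by smoothing these two functions.

\begin{lemma}\label{reg}
Let $g:(0,1]\to(0,\infty)$ be nondecreasing, with $g(0+)=0$ and $g(s)/s$ nonincreasing. There is $\kappa\in C[0,\infty)\cap C^\infty(0,\infty)$ such that $\kappa\approx g$ on $(0,1]$ and
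$$\kappa(0)=0,\qquad\kappa'\ge1,\qquad0\le-s\kappa''(s)\le2\kappa'(s).$$
Moreover, the function $y\mapsto\kappa^{-1}(|y|)^2$ is $C^2$ on $\R$.
\end{lemma}

\begin{proof}
Put $g(s)=g(1)$ for $s>1$. Since $g(t)\le g(s)(1+t/s)$, the least concave majorant $g_1$ of $g$ satisfies $g\le g_1\le2g$. We have $g_1(s)=\int\min\{s,t\}\,d\tau(t)$, where $\tau=-g_1''$ is a positive measure on $(0,\infty)$. The function
$$\kappa(s)=s+\int\frac{st}{s+t}\,d\tau(t)$$
satisfies the stated inequalities. The first two derivatives of $(\kappa^{-1})^2$ at $\kappa(s)$ are $2s/\kappa'$ and $2/\kappa'^2-2s\kappa''/\kappa'^3$. As $s\to0$ the first tends to $0$, and so does the second if $\kappa'(0+)=\infty$. Otherwise $\tau$ is finite, $s\kappa''\to0$ by dominated convergence, and the second derivative again has a limit.
\end{proof}

If $f$ is bounded, we replace it by $(\sup f)(2+\ln t)$, for which the integrals still diverge. So we may assume $f\to\infty$. Apply Lemma~\ref{reg} to $g(s)=1/f(s^{-2})$. In this section we put
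$$b(s)=\kappa(\sqrt s),\qquad\lambda=\kappa^{-1},\qquad\Psi(y)=\lambda(|y|)^2 .$$
Then $b(s)\approx1/f(1/s)$ on $(0,1]$, $\Psi(b(s))=s$, and
\begin{equation}\label{b}
\tfrac12\le-sb''(s)/b'(s)\le\tfrac32,\qquad b(s)^2/s\ \text{ is nonincreasing and at least }1 .
\end{equation}
For $0<\eta\le1$ let $B=b(\eta)$ and $\Psi_\eta(y)=\Psi(y)-\eta\cos(y/B)$, and let $\Psi_0=\Psi$. Since $\lambda$ is convex, $\Psi''\ge2\lambda'^2$, and this is at least $2\eta/B^2$ for $|y|\ge B$. As $\cos1>\frac12$, we obtain
\begin{equation}\label{Psi}
\Psi'^2\le2\Psi\Psi'',\qquad\Psi_\eta''\ge\frac{\eta}{2B^2},\qquad\Psi''\le3\Psi_\eta''\qquad\text{on }\R .
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{sharp}(a)}]
By Lemma~\ref{reg} we may assume that $\omega$ is smooth on $(0,\infty)$, with $\omega'\ge1$ and $0\le-s\omega''\le2\omega'$. Choose $A\in C[0,1]$, smooth and positive on $(0,1)$, with $A(1-u)=A(u)$ and $A=\omega^{-1}$ near $0$. Then $A'$ and $AA''$ are bounded. Put $a=\ep A$, with $\ep\in(0,1)$ so small that
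$$a\le1,\qquad a'^2+a|a''|\le\theta:=10^{-4}.$$

\noindent{\bf Step 1: the domain.}
We use coordinates $(z_1,w,z'')\in(\C\setminus\{0\})\times\C\times\C^{n-2}$, and write $w=u+iv$, $y=\ln|z_1|$ and $P=(y,v,z'')$. For $0<s\le2$ put $T(s)=b(2s)/4$ and
$$R_\pm(s,P)=\Psi(y\mp T(s))\pm v+|z''|^2-s,\qquad E_s=\{P:R_+(s,P)<0,\ R_-(s,P)<0\}.$$
The set $E_s$ is convex, and it contains $0$ because $T(s)\le b(s)/2$. So
$$\Om=\{0<u<1,\ P\in E_{a(u)}\}$$
is a domain. Where both $R_\pm\le0$, we have
\begin{equation}\label{E}
|v|\le s,\quad|z''|^2\le s,\quad R_\pm\ge-2s,\quad\Psi(y\mp T)\le2s,\quad|\Psi'(y\mp T)|\le\frac1{b'(2s)}=\frac1{2T'(s)} .
\end{equation}
In particular $\Om$ is bounded and $|z_1|\approx1$ on $\Om$. On the same set, for some constant $L$,
\begin{equation}\label{mono}
-\tfrac32\le\di_sR_\pm\le-\tfrac12,\qquad|\nabla_PR_\pm|\le L .
\end{equation}
Start with $P\in E_s$, move $P$ with speed at most $1$, and increase $s$ with speed $4L$. By \eqref{mono}, both $R_\pm$ decrease, so they remain negative. Thus $E_s$ increases with $s$. Moreover $N(P)=\inf\{s:P\in E_s\}$ is Lipschitz near $0$, with $N(0)=0$ and $E_s=\{N<s\}$.

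At a boundary point with $u=0$ we have $P=0$, and nearby $\Om=\{u>\omega(N(P)/\ep)\}$. This is of the form \eqref{graph}. The case $u=1$ is symmetric. At any other boundary point, each of the $C^2$ functions $R_\pm(a(u),P)$ which vanishes there has negative derivative in the direction $-P$, by convexity. So the boundary is Lipschitz there. Hence $\di\Om$ is of class $C^{0,\omega}$.

\smallskip\noindent{\bf Step 2: pseudoconvexity and the $f$-property.}
For $0\le\eta\le1$ let $s=s(u)=(a(u)^2+\eta^2)^{1/2}$. Then $\max\{a,\eta\}\le s\le a+\eta$, so \eqref{E} holds on $\Om$ with this $s$. From $|s'|\le|a'|$ and $ss''=a'^2-s'^2+aa''$ we get $s'^2+s|s''|\le\theta$. By \eqref{b}, $|T''(s)|\le\frac32T'(s)/s$, and hence
\begin{equation}\label{T}
|(T\circ s)''|\le\tfrac32\theta\,T'(s)/s .
\end{equation}
Fix a sign, and put
$$Y=y\mp T(s(u)),\qquad r=r_{\pm,\eta}=\Psi_\eta(Y)\pm v+|z''|^2-s(u).$$
For $\eta>0$, concavity gives $\eta/B\le1/b'(\eta)\le1/b'(2s)$. So \eqref{Psi} and \eqref{E} imply, for all $\eta\ge0$,
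\begin{equation}\label{Psi2}
|\Psi_\eta'(Y)|\le1/T'(s),\qquad\Psi_\eta'(Y)^2\le8s\Psi''(Y)+4\eta\Psi_\eta''(Y)\le28s\Psi_\eta''(Y)\qquad\text{on }\Om.
\end{equation}
For $X=(X_1,X_w,X'')$ let $Q=\Psi_\eta''(Y)|\di Y(X)|^2+|X''|^2$. Since $y$ and $v$ are pluriharmonic,
$$\LL r(X)=Q-\tfrac14\big(\pm\Psi_\eta'(Y)(T\circ s)''+s''\big)|X_w|^2\ge Q-\theta|X_w|^2/s .$$
Also $\di r(X)=\Psi_\eta'(Y)\,\di Y(X)+\langle X'',z''\rangle+\frac12(\mp i-s')X_w$. By \eqref{E} and \eqref{Psi2}, this gives $|X_w|^2\le336\,(|\di r(X)|^2+sQ)$. Since $336\,\theta<\frac14$,
\begin{equation}\label{levi}
\LL r(X)+\frac{|\di r(X)|^2}{2s}\ge\frac14\Big(Q+\frac{|\di r(X)|^2}s\Big)\gtrsim Q+\frac{|X_w|^2}s .
\end{equation}

For $\eta=0$ we have $0<-r\le2s=2a(u)$. So \eqref{levi} shows that $-\ln(-r_{+,0})-\ln(-r_{-,0})$ is plurisubharmonic. It is an exhaustion, and $\Om$ is pseudoconvex.

Now let $\eta>0$. By \eqref{b}, $sT'(s)^2\le b(2s)^2/(16s)\le B^2/\eta$, and $B^2/\eta\ge1$. Together with \eqref{Psi} this gives
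$$|X|^2\lesssim|\di Y(X)|^2+|X''|^2+(1+T'(s)^2)|X_w|^2\lesssim\frac{B^2}\eta\Big(Q+\frac{|X_w|^2}s\Big).$$
Since $\eta\le s$, it follows from \eqref{levi} that $\LL(e^{r/\eta})(X)\gtrsim e^{r/\eta}B^{-2}|X|^2$ on $\Om$. Put
$$\psi_\eta=\tfrac12\exp(r_{+,\eta}/\eta-1)+\tfrac12\exp(r_{-,\eta}/\eta-1).$$
This function is $C^2$ and plurisubharmonic, and $0<\psi_\eta\le1$ because $r_{\pm,\eta}\le\eta$. By \eqref{Psi2}, $|Dr_{\pm,\eta}|\lesssim1$, so $|D\psi_\eta|\lesssim1/\eta$.

The function $\max_\pm r_{\pm,0}$ has bounded gradient and tends to $0$ at $\di\Om$, so it is at least $-C\delta$. By \eqref{mono}, $r_{\pm,\eta}\ge r_{\pm,0}-\frac52\eta$. Hence on $\{\delta<\eta\}$ one of the two exponentials is $\gtrsim1$, and $\LL\psi_\eta(X)\gtrsim B^{-2}|X|^2\approx f(1/\eta)^2|X|^2$ there. This is the $f$-property.

\smallskip\noindent{\bf Step 3: a holomorphic graph in $\Om$.}
Let $D$ be the Jordan domain $\{0<u<1,\ |v|<a(u)\}$. Let $H$ be the harmonic function on $D$ with boundary values $\pm T(a(u))$ on $v=\pm a(u)$. Fix a sign and put $G=a(u)\mp v\in(0,2a)$. By \eqref{b}, and by \eqref{T} with $\eta=0$,
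$$\nabla^2\big(b(G)\big)=b''(G)(1+a'^2)+b'(G)a''\le-\frac{b'(G)}{4G}\le-\frac{T'(a)}{4a}<-|(T\circ a)''| .$$
So the two functions $b(G)+(H\mp T(a))$ and $b(G)-(H\mp T(a))$ are strictly superharmonic. They vanish on the side $v=\pm a(u)$, and on the other side they are at least $b(2a)-2T(a)\ge0$. Hence $|H\mp T(a)|<b(a\mp v)$ in $D$, for both signs. If $h$ is holomorphic on $D$ with $\Re h=H$, this says that
$$\Gamma(w)=(e^{h(w)},w,0)\in\Om\qquad\text{for all }w\in D.$$

By symmetry $H(u,0)=0$, and then $H\ge0$ for $v\ge0$. Fix $u_*\in(0,1)$ and let $a_*=a(u_*)$. For $|u-u_*|\le a_*$ we have $a_*/2\le a(u)\le3a_*/2$. The maximum principle on $D\cap\{|u-u_*|<a_*,\ v>0\}$ gives
$$H(u,v)\ge\frac{T(a_*/2)}{\sinh\pi}\,\cos\frac{\pi(u-u_*)}{2a_*}\,\sinh\frac{\pi v}{2a_*}.$$
Therefore $H_v(u,0)\gtrsim b(a(u))/a(u)$ for $0<u<1$. By \eqref{b}, $\int_t^1b(s)s^{-2}ds\le2b(t)/t$. Fubini's theorem and the failure of \eqref{cond} now give
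$$\int_0^1\frac{b(\ep t)}{\ep t}\,\omega'(t)\,dt\ge\int_0^1\frac{b(t)}t\,\omega'(t)\,dt\ge\frac12\int_0^1\frac{b(s)\omega(s)}{s^2}\,ds=\infty .$$
The substitution $u=\omega(t)$ shows that $\int_0H_v(u,0)\,du=\infty$. By the Cauchy--Riemann equations, $\Im h(u)\to+\infty$ as $u\downarrow0$.

\smallskip\noindent{\bf Step 4: the map.}
Let $\sigma:\HH\to D$ be a conformal map which takes $(0,\infty)$ increasingly onto $(0,1)$. Define $g:D\to D$ by $g(\sigma(\zeta))=\sigma(\zeta/(1+\zeta))$. Then $g^j\to0$ locally uniformly. The map $\phi(z_1,w,z'')=\Gamma(g(w))$ sends $\Om$ into $\Om$, and its iterates $\Gamma(g^j(w))$ are compactly divergent.

The points $\Gamma(u_j)$, where $u_j=\sigma(1/j)$, form an orbit. Since $\Re h$ is bounded, $|(h\circ\sigma)'(t)|\lesssim1/t$ for $t>0$, and so $h(u_{j+1})-h(u_j)\to0$. Since also $\Re h(u_j)=0$ and $\Im h(u_j)\to\infty$, this orbit accumulates at every point of the circle $\{|z_1|=1,\ w=0,\ z''=0\}$.
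\end{proof}

The next proposition will give both part (b) and the necessity in Theorem~\ref{convex}.

\begin{proposition}\label{fail}
Let $\Om$ be a bounded convex domain with $C^2$ boundary, and let $\nu$ be the inner unit normal at $0\in\di\Om$. Suppose that $e\ne0$, $\langle e,\nu\rangle=0$ and $[-e,e]\subset\di\Om$. Put $\beta(t)=\sup\{y>0:t\nu+iye\in\Om\}$. If $\int_0\beta(t)\,dt/t=\infty$, then $\Om$ does not have the Wolff--Denjoy property.
\end{proposition}

\begin{proof}
Choose $R\in(0,1)$ with $B(R\nu,R)\subset\Om$. The function $\beta$ is bounded, positive and concave on $(0,R]$. Hence
\begin{equation}\label{beta}
\beta(t)\le2\beta(u)\max\{1,t/u\}\qquad(0<t\le R,\ 0<u\le R/2).
\end{equation}
Fix $j_0$ with $4^{-j_0}\le R/2$, and put $\beta_j=\beta(4^{-j})$. All sums below are over $j\ge j_0$. By \eqref{beta}, $\sum\beta_j=\infty$.

Let $\varphi_{\pm1}$ be conformal maps of $\HH$ onto $\{|\zeta|<2,\ \Im\zeta>0\}$ with $\varphi_{\pm1}(0)=\pm1$ and $\varphi_{\pm1}(\infty)=0$. They extend by reflection across the imaginary axis near $0$ and near $\infty$. After a dilation of $w$, therefore,
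$$|\varphi_{\pm1}(w)\mp1|\lesssim|w|,\quad0<\Im\varphi_{\pm1}(w)\lesssim\Re w\quad(|w|\le1);\qquad|\varphi_{\pm1}(w)|\lesssim1/|w|\quad(|w|\ge1).$$
For signs $\ep_j=\pm1$ put
$$h(w)=\sum_j\beta_j\varphi_{\ep_j}(2^jw),\qquad S_l=\sum_{j\le l}\ep_j\beta_j .$$
Then $h$ is holomorphic on $\HH$. If $2^{-l-1}<|w|\le2^{-l}$, then $|h(w)-S_l|\le C_1$, where $C_1$ depends neither on $l$ nor on the signs. Choose the signs so that $\{S_l\}$ is bounded and each of the inequalities $S_l>C_1+1$, $S_l<-C_1-1$ holds infinitely often.

Let $D=\{|w|^2<\ep\Re w\}$ with $\ep>0$ small. Let $w\in D$, with $2^{-l-1}<|w|\le2^{-l}$ and $u=\Re w$. Then $4^{-l}\le u\le2^{-l}$, and \eqref{beta} gives
$$0<\Im h(w)\lesssim\sum_{j\le l}\beta_j2^ju+\sum_{j>l}\beta_j2^{l-j}\lesssim\beta(u)\Big(\sum_{j\le l}(2^ju+2^{-j})+1\Big)\lesssim\beta(u).$$
If $c>0$ is small, the point $\Gamma(w)=w\nu+ch(w)e$ is thus the mean of
$$3c\Re h(w)\,e\in\overline\Om,\qquad u\nu+3ic\Im h(w)\,e\in\Om,\qquad(3w-u)\nu\in B(R\nu,R).$$
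The last inclusion holds because $|3w-u|^2<9\ep u\le2R\Re(3w-u)$. So $\Gamma(D)\subset\Om$.

The function $g(w)=w/(1+w/\ep)$ maps $\HH$ onto $D$, and $g^j(w)=w/(1+jw/\ep)$. Hence $\phi(z)=\Gamma(g(\langle z,\nu\rangle))$ is a self-map of $\Om$ with compactly divergent iterates. The orbit of $\ep\nu$ consists of the points $\Gamma(\ep/(j+1))$, $j\ge1$. The numbers $\ep/(j+1)$ visit $(2^{-l-1},2^{-l}]$ for every large $l$. So each of $\Re h>1$ and $\Re h<-1$ holds at infinitely many of them, and the orbit does not converge.
\end{proof}

From now on, $\chi\ge0$ is a smooth convex function on $\R$ whose zero set is $[-1,1]$.

\begin{proof}[{\bf Proof of Theorem~\ref{sharp}(b)}]
Write $z_1=x+iy$. The convex function
$$\rho=\Psi(y)+\chi(x)+|z_2|^2+\dots+|z_n|^2-1$$
defines a bounded convex domain $\Om=\{\rho<0\}$ with $C^2$ boundary. Let $\rho_\eta$ be obtained by replacing $\Psi$ with $\Psi_\eta$. On $\Om$ we have $|\rho_\eta-\rho|\le\eta$, and \eqref{b} and \eqref{Psi} give $|D\rho_\eta|\lesssim1$ and $\LL\rho_\eta(X)\gtrsim\eta B^{-2}|X|^2$. So the functions $\psi_\eta=\exp(\rho_\eta/\eta-1)$ give the $f$-property.

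Apply Proposition~\ref{fail} at the boundary point $(0,\dots,0,1)$, with $e=(1,0,\dots,0)$. Here $\beta(t)=b(2t-t^2)\ge b(t)$, and $\int_0b(t)\,dt/t=\infty$ by hypothesis. So the Wolff--Denjoy property fails.

If $f(t)=O(t^\ep)$ for all $\ep>0$, then $\lambda(y)=O(y^N)$ at $0$ for all $N$. Replace $\lambda$ by $\tilde\lambda(y)=\int\lambda(ty)\vartheta(t)\,dt$, where $\vartheta$ is a smooth probability density supported in $[\frac12,1]$. This function is convex, and $\lambda(y/2)\le\tilde\lambda(y)\le\lambda(y)$. So $b$ increases by a factor of at most $2$, while \eqref{Psi} and the bound $B^2\ge\eta$ persist. The argument above therefore still applies. Since $|\tilde\lambda^{(l)}(y)|\le C_l\,y^{-l}\lambda(y)$ for every $l$, the new function $\Psi$ is $C^\infty$.
\end{proof}

\section{Proof of Theorem~\ref{convex} and Corollary~\ref{BO}}

Let $\Om$ be a bounded convex domain with $C^2$ boundary. It is a union of open balls of a fixed radius $R$, and $\Re w_\xi\ge\delta$ on $\Om$ for every $\xi\in\di\Om$. For $p\in\Om$ put $w_p=w_{\pi(p)}$, where $\pi(p)$ is a nearest boundary point. Then $w_p(p)=\delta(p)$. Comparison with $\HH$ and with the inscribed balls gives the standard bounds
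\begin{equation}\label{standard}
2k(p,x)\ge\ln\frac{|w_p(x)|}{\delta(p)},\qquad e^{2k(z_0,p)}\approx\frac1{\delta(p)} .
\end{equation}
We also use Graham's estimate \cite{Gr}: $m(x)$ is at most twice the largest radius of a complex affine disk in $\Om$ centered at $x$.

Write $\|w\|=\sup_\Om|w|$. Part (i) of the next lemma is a quantitative form of an argument of Zimmer \cite[Theorem 4.1]{Zi}.

\begin{lemma}\label{planes}
\begin{enumerate}
\item[(i)] $\|w_p-w_q\|^4\lesssim\delta(p)\delta(q)e^{2k(p,q)}$ for $p,q\in\Om$.
\item[(ii)] For $\xi\in\di\Om$ let $M_\xi(t)=\sup\{m(x):x\in\Om,\ |w_\xi(x)|\le t\}$. Then $M_\xi(t)\le2t+2\beta_\xi(4t)$ for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each $x\in\Om$ as $x=c_x-Re_x$, with $B(c_x,R)\subset\Om$ and $|e_x|<1$. The inequality $\Re w_\xi(c_x-R\nu_\xi)\ge0$ gives
\begin{equation}\label{normals}
|e_x-\nu_\xi|^2\le2\big(1-\Re\langle e_x,\nu_\xi\rangle\big)\le2|w_\xi(x)|/R\qquad(\xi\in\di\Om).
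\end{equation}

(i) If $|w_p(x)|,|w_q(x)|\le\ep\le1$ at some $x\in\Om$, then $\|w_p-w_q\|\lesssim\sqrt\ep$ by \eqref{normals}. Assume $w_p\ne w_q$ and take $\ep=c\|w_p-w_q\|^2$ with $c$ a small constant. Then the relatively closed subsets $\{|w_p|\le\ep\}$ and $\{|w_q|\le\ep\}$ of $\Om$ are disjoint. The first cannot contain $q$, because $|w_q(q)|=\delta(q)\le|w_p(q)|$. Likewise the second cannot contain $p$. So every curve from $p$ to $q$ has a point outside both sets. By \eqref{standard}, $2k(p,q)\ge\ln(\ep/\delta(p))+\ln(\ep/\delta(q))$.

(ii) Let $|w_\xi(x)|\le t$ and $x+s\Delta e\subset\Om$, with $|e|=1$. Since $\Re w_\xi>0$ on this disk, $s|\langle e,\nu_\xi\rangle|\le t$, and so $|w_\xi|\le2t$ on it. For $y$ in the disk, $\tau=4t-w_\xi(y)$ satisfies $\Re\tau\ge2t$ and $|\tau|\le6t$. By \eqref{normals},
$$|y+\tau\nu_\xi-c_y|^2\le R^2-4Rt+O(t^{3/2})<R^2$$
for small $t$. Thus the orthogonal projection of the disk to $\{w_\xi=4t\}$ lies in $\Om$. Its radius is at least $s-t$, so $s\le t+\beta_\xi(4t)$. Now apply Graham's estimate.
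\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{convex}}]
Assume \eqref{normal}, and let $\phi$ have compactly divergent iterates. By \eqref{standard}, $k(z_0,p_j)\to\infty$, so we have a sequence $q_i\to\xi$ satisfying \eqref{record}. Let $x$ lie on a short curve from $p_j$ to $q_i$, with $j\le n_i$. Then $k(x,q_i)\le k(z_0,q_i)+1$, and hence $k(z_0,x)\le2k(z_0,q_i)+1$. By Lemma~\ref{planes}(i) and \eqref{standard},
\begin{equation}\label{two}
\|w_x-w_{q_i}\|\lesssim\delta(x)^{1/4},\qquad\delta(q_i)\lesssim\delta(x)^{1/2}.
\end{equation}
Taking $x=p_j$ and letting $i\to\infty$, we get
\begin{equation}\label{orbit}
\|w_{p_j}-w_\xi\|\lesssim\delta(p_j)^{1/4}\qquad\text{for all }j.
\end{equation}
In particular $w_\xi(p_j)\to0$. Since $\Re w_\xi>0$ on $\Om$, it follows that $w_\xi\circ\phi^j\to0$ locally uniformly. So all limit maps take values in $F_\xi$ (compare \cite{AR,Zi}), and we are done if $F_\xi=\{\xi\}$.

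Otherwise $\int_0M_\xi(t)\,dt/t<\infty$, by \eqref{normal} and Lemma~\ref{planes}(ii). The point $q_i$ belongs to the orbit, so \eqref{orbit} applies to it. With \eqref{two} and \eqref{standard} this gives, for $x$ as above,
$$|w_\xi(x)|\le\delta(x)+\|w_x-w_{q_i}\|+\|w_{q_i}-w_\xi\|\lesssim\delta(x)^{1/8}\lesssim e^{-k(z_0,x)/4}.$$
Thus \eqref{gauge} holds along all these curves, with the gauge $\mu(t)=M_\xi(Ce^{-t/4})$. By Proposition~\ref{escape}, $p_j\to\xi$. Finally $M_\xi(0+)=0$, so $m\circ\phi^j\to0$ and every limit map is constant. Hence $\phi^j\to\xi$ locally uniformly.

Conversely, let $n=2$ and suppose that \eqref{normal} fails at $\xi$. The convex set $F_\xi\subset\di\Om$ contains a segment, and $w_{\xi'}=w_\xi$ for every $\xi'\in F_\xi$. So we may assume that $\xi=0$ and $[-e,e]\subset F_\xi$ with $e\ne0$. Let $\beta_+$ and $\beta_-$ be the functions of Proposition~\ref{fail} for $e$ and $-e$.

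For small $t$, the convex sets $Z_t=\{\zeta\in\C:t\nu_\xi+\zeta e\in\Om\}$ are uniformly bounded and contain $[-\frac12,\frac12]$. If $x+iy\in Z_t$, then $iy/(1+2|x|)\in Z_t$ by convexity. Hence $Z_t$ lies in a strip $-C\beta_-(t)\le y\le C\beta_+(t)$, and $\beta_\xi\lesssim\beta_++\beta_-$. So Proposition~\ref{fail} applies to $e$ or to $-e$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{BO}}]
Let $N$ be a norm on $\R^2$, smooth off the origin and even in each variable, with $N(v,y)=|v|$ for $|y|\le|v|/2$. Let $\theta_1,\theta_2$ be smooth, convex, strictly increasing functions on $[0,\infty)$, equal near $0$ to $e^{-1/\sqrt t}$ and $e^{-1/t}$ respectively. The function
$$g(v,y)=\theta_1(N(v,y))+\theta_2(v^2+y^2)$$
is smooth and strictly convex, and its Hessian is positive definite off the origin. Write $z_1=x+iy$ and $z_2=u+iv$, and put
$$\Om=\{u^2+g(v,y)+\chi(x)<1\}.$$
This is a bounded convex domain with $C^\infty$ boundary.

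We check \eqref{normal}. Suppose that $F_\xi$ contains a segment. By strict convexity, $u$, $v$ and $y$ are constant on it, so $\nu_\xi$ has the form $(0,\nu_2)$. Then $\chi'=g_y=0$ at $\xi$, which means that $\chi=0$ and $y=0$ there. The slice $\{w_\xi=t\}$ is $\{z_2=u_t+iv_t\}$, where $u_t+iv_t=\xi_2+t\nu_2$. On its intersection with $\Om$,
$$g(v_t,y)-g(v_t,0)<1-u_t^2-g(v_t,0)\lesssim t .$$
If $v_0\ne0$, this gives $|y|\lesssim\sqrt t$ for small $t$. If $v_0=0$, then $\nu_2$ is real and $v_t=0$. In this case $\theta_1(N(0,y))\lesssim t$, and so $|y|\lesssim(\ln t)^{-2}$. In both cases $\int_0\beta_\xi(t)\,dt/t<\infty$. By Theorem~\ref{convex}, $\Om$ has the Wolff--Denjoy property.

To see that $\Om$ is not visible we use thin strips, as in \cite[Section 5]{BNT}, but away from the normal line. For small $v>0$ let $u_v=(1-g(v,v/2))^{1/2}$ and $p_v^\pm=(\pm\frac12,u_v+iv)$. As $v\to0$, these points tend to the distinct boundary points $(\pm\frac12,1)$. The slice $\Om\cap\{z_2=u_v+iv\}$ contains the rectangle $|x|<1$, $|y|<v/2$. Hence $k(p_v^+,p_v^-)\le2/v$. On the other hand $N(v,v/2)=N(v,0)$, and so
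$$\delta(p_v^\pm)\lesssim g(v,v/2)-g(v,0)\le e^{-1/(2v^2)}.$$
By \eqref{standard}, every point $p$ on a geodesic from $p_v^+$ to $p_v^-$ satisfies
$$k(z_0,p)\ge\frac1{4v^2}-\frac2v-C .$$
So these geodesics leave every compact set as $v\to0$.
\end{proof}

\end{document}
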